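# Nearly optimal parameterized approximation schemes for norm clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbasi et al. (FOCS 2023) gave a randomized $(1+\varepsilon)$-approximation for $k$-clustering under any monotone norm, in time exponential in $k\lambda/\varepsilon$, where $\lambda$ is the scatter dimension of the metric. We replace scatter dimension by a measure that can be exponentially smaller. In Euclidean space we improve the time from $2^{\tilde O(k/\varepsilon^5)}$ to deterministic $2^{\tilde O(k/\varepsilon)}$, which is new even for $k$-median. In minor-free graphs we reduce the dependence on $1/\varepsilon$ from doubly to singly exponential, also deterministically. We obtain schemes in $\ell_z^d$ for every $1\le z<\infty$, and all our algorithms allow outliers. Under the Exponential Time Hypothesis (ETH), our exponents for $\ell_z$ are optimal up to logarithmic factors.

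## 1. Introduction

An instance of **Norm $k$-Clustering** consists of a set $P$ of $n$ clients, a set $F$ of facilities, a metric $\delta$ on $P\cup F$, an integer $k$, and an efficiently computable monotone norm $f$ on $\mathbb R^P$. We also allow $m\ge0$ outliers. A solution is a pair $X\subseteq F$, $Z\subseteq P$ with $|X|\le k$ and $|Z|\le m$. Its cost is $f(v_{X,Z})$, where

$$v_{X,Z}(p)=\delta(p,X)\ \text{ for }p\notin Z,\qquad v_{X,Z}(p)=0\ \text{ for }p\in Z.$$

The case $m=0$ is the problem of [1]. It includes $k$-median, $k$-means, $k$-center, ordered $k$-median and socially fair $k$-median. In the last of these, $f$ is a maximum of (possibly weighted) sums over groups of clients.

Throughout, $0<\varepsilon\le1/2$. We omit factors polynomial in the input size, and $\tilde O$ hides factors polylogarithmic in $k/\varepsilon$. "Continuous $\ell_z^d$" means $F=\mathbb R^d$ with the $\ell_z$ distance, where $d$ is part of the input.

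### 1.1 Previous results

The main theorem of Abbasi et al. [1] gives a randomized $(1+\varepsilon)$-approximation for $m=0$. Their analysis gives time

$$(k/\varepsilon)^{O(k\lambda\,\varepsilon^{-1}\log(k/\varepsilon))},$$

where $\lambda$ is the algorithmic $(\varepsilon/10)$-scatter dimension (see Section 4.3). They leave outliers as an open problem. To my knowledge, the best bounds to date are as follows.

- **Continuous Euclidean space.** For general norms, [1] gives $2^{\tilde O(k/\varepsilon^5)}$. Time $2^{\tilde O(k/\varepsilon)}$ is known for $k$-center [3] and $k$-means [9]. For $k$-median, Karthik and Minzer [12] record $2^{\tilde O(k/\varepsilon^2)}$ as the best bound. They rule out $2^{(k/\varepsilon)^{1-\Omega(1)}}$ under "Almost ETH", which leaves the exponent of $\varepsilon$ undetermined.
- **$K_h$-minor-free graphs.** Bourneuf and Pilipczuk [6] prove $\lambda\le2^{(h/\varepsilon)^{O(h)}}$, so the running time is doubly exponential in $1/\varepsilon$. They also prove an exponential lower bound on the scatter dimension at bounded treewidth.
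- **Doubling dimension $d$.** For general norms, [1] gives $2^{\tilde O(k)\varepsilon^{-O(d)}}$. For socially fair objectives, $(\varepsilon^{-d}k\log k)^{O(k)}$ is known [2].
- **General $\lambda$.** Bhore, Gadekar and Inamdar [5] obtain $(k\lambda/\varepsilon)^{O(k\lambda\varepsilon^{-1}\log(1/\varepsilon))}$ for sums of fixed powers of distances, also under constraints. Their method uses coresets and does not cover general norms.

I know of no earlier scheme for general norms in continuous $\ell_z^d$ with $z\ne2$.

### 1.2 New results

Define

$$\kappa(1)=2,\qquad \kappa(z)=1\ \text{ for }1<z\le2,\qquad \kappa(z)=z-1\ \text{ for }2\le z<\infty .$$

**Theorem 1.** *For every monotone norm, Norm $k$-Clustering has a $(1+\varepsilon)$-approximation with the following running times. With $m\ge 1$ outliers, each is multiplied by $(m/\varepsilon)^{O(m)}$.*

| | Space | Time | Type |
|---|---|---|---|
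| (a) | continuous $\ell_2^d$ | $2^{\tilde O(k/\varepsilon)}$ | deterministic |
| (b) | continuous $\ell_z^d$, fixed $1\le z<\infty$ | $2^{\tilde O(k/\varepsilon^{\kappa(z)})}$ | randomized |
| (c) | edge-weighted $K_h$-minor-free graphs | $2^{\tilde O(k(C/\varepsilon)^h)}$, $C$ an absolute constant | deterministic |
| (d) | finite, doubling dimension $d\ge1$ | $(k/\varepsilon^d)^{O(k)}$ | deterministic |
| (e) | algorithmic $(\varepsilon/10)$-scatter dimension $\lambda$ | $(k/\varepsilon)^{O(k\lambda\varepsilon^{-1}\log(1/\varepsilon))}$ | randomized |

*If $F$ is finite and given explicitly, (e) is deterministic with the base $k/\varepsilon$ replaced by $k\lambda/\varepsilon$.*

Part (e) subsumes the main theorem of [1], with a modest gain in time. The large gains are in (a)–(c). In particular, (a) closes the gap left in [12] for Euclidean $k$-median.

**Theorem 2.** *Assume ETH (its randomized version for randomized algorithms). The following hold already for socially fair $k$-median without outliers.*

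*(i) For each $1\le z<\infty$ there is $\zeta>0$ such that, for every even $k\ge2$, no $(1+\varepsilon)$-approximation in continuous $\ell_z^d$ runs in time $2^{\zeta k/\varepsilon^{\kappa(z)}}$.*

*(ii) Fix an integer $t\ge1$. In graphs of treewidth at most $2t+3$, no $(1+\varepsilon)$-approximation runs in time $g(k)2^{o(k)/\varepsilon^t}$ or $2^{g(k)/\varepsilon^{t'}}$, for any computable $g$ and any $t'<t$.*

Graphs of treewidth $w$ exclude $K_{w+2}$. So the power of $1/\varepsilon$ in Theorem 1(c) must grow linearly with $h$.

### 1.3 Approach

From [1] we take the use of a subgradient of $f$ to find a *witness*: a client that is much closer to an optimal center than to the current one. In [1], a witness only adds a ball constraint around itself. We instead let the algorithm guess a few further bits about the optimal center, such as a step size or a hub on the path from the witness. This can reduce the number of rounds exponentially.

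In Euclidean space, moving towards a witness to approach the optimum goes back to Shyamalkumar and Varadarajan's work on subspace approximation [15]. LP-based bicriteria solutions were used to start parameterized algorithms for norm clustering by Dai, Li and Peng [8].

**Conventions.** As in [1], we do not track numerical precision: real arithmetic, including powers, has unit cost. We assume that for a client $p$ we can find a facility within distance $2\delta(p,F)$; in [1] a nearest one is used. We use two standard polynomial-time consequences of the ellipsoid method [11].

- **(N1)** Given a nonzero $v\ge0$, we can find $w\ge0$ such that $\langle w,y\rangle\le f(y)$ for all $y\ge0$ and $\langle w,v\rangle\ge f(v)/(1+\varepsilon/10)$. This is the approximate subgradient of [1].
- **(N2)** We can minimize $f(c)$ within a factor $3/2$ over vectors $c\ge0$ described by an explicit bounded linear program.

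## 2. The framework

Put $\theta=\varepsilon/1000$ and $\beta=\varepsilon/(10k)$.

Fix a facility $a$ and a radius $\rho>0$. A *target* is a facility $o$ with $\delta(a,o)\le\rho$. A client $p$ is a *witness against* $x\in F$ if

$$\delta(p,x)>(1+\varepsilon/5)\,\delta(p,o)+\varepsilon\rho/500. \tag{1}$$

Since $\rho+\delta(p,a)\le2\rho+\delta(p,o)$, every witness satisfies

$$\theta\,(\rho+\delta(p,a))<\delta(p,x)-\delta(p,o)\le\delta(x,o). \tag{2}$$

**Definition.** Let $T,B\ge1$. A *$(T,B)$-learner* is an algorithm that, given $(a,\rho)$, produces an initial state. Each state $\sigma$ has a *proposal* $x(\sigma)\in F$. Given a state and a client, the learner lists at most $B$ successor states. These operations take time polynomial in the input size, $1/\varepsilon$, $T$ and $B$.

For every target $o$ there must be a *rank* function from states to $\{0,\dots,T\}\cup\{\infty\}$ with two properties.

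1. The initial state has finite rank.
2. If $\sigma$ has finite rank, every witness $p$ against $x(\sigma)$ is *useful*, meaning that some successor of $(\sigma,p)$ has smaller rank.

The target and the rank appear only in the analysis.

A *selector of size $S$* is a deterministic algorithm that receives a state $\sigma$ and a distribution $\mu$ on $P$. It lists at most $S$ clients, in time polynomial in $S$ and the quantities above. The list must contain a useful client for every target for which $\sigma$ has finite rank and the witnesses against $x(\sigma)$ have $\mu$-mass at least $\beta$.

**Theorem 3.** *Given a $(T,B)$-learner, Norm $k$-Clustering has a $(1+\varepsilon)$-approximation that is*

1. *randomized, with time $(kB/\varepsilon)^{O(kT)}$ and success probability at least $1/2$;*
2. *deterministic, with time $(kBS/\varepsilon)^{O(kT)}$, if the learner has a selector of size $S$;*
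3. *deterministic, with time $(kBT/\varepsilon)^{O(kT)}$, if $F$ is finite and given explicitly.*

*With $m\ge1$ outliers, each time is multiplied by $(m/\varepsilon)^{O(m)}$.*

For the proof, fix an optimal solution with centers $o_1,\dots,o_k$, outliers $Z^*$, cost vector $v^*$ and cost $\mathrm{OPT}$. Partition $P\setminus Z^*$ into clusters $C_1,\dots,C_k$ by nearest center.

### 2.1 Starting points

**Lemma 4.** *In polynomial time we can find $A\subseteq F$ with $|A|\le2(k+m)$ and*

$$f\Big(\sum_i\delta(o_i,A)\,\mathbf 1_{C_i}\Big)\le39\,\mathrm{OPT}.$$

*Proof.* We use Lin–Vitter filtering [13]. Take variables $\xi_{pq},y_q\in[0,1]$ for $p,q\in P$, subject to

$$\sum_q\xi_{pq}=1,\qquad \xi_{pq}\le y_q,\qquad \sum_qy_q\le k+m,\qquad c(p)=\sum_q\delta(p,q)\xi_{pq}.$$

Open every outlier and, in each nonempty $C_i$, the client nearest to $o_i$. This gives a feasible point with $c\le2v^*$. So (N2) finds a feasible point with $f(c)\le3\,\mathrm{OPT}$.

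By Markov's inequality, each ball $\{q\in P:\delta(p,q)\le2c(p)\}$ has $y$-mass at least $1/2$. Scan the clients by nondecreasing $c(p)$, keeping a client if its ball is disjoint from the balls kept earlier. The set $A_0$ of kept clients has size at most $2(k+m)$, and $\delta(p,A_0)\le4c(p)$ for every $p$.

Form $A$ by replacing each $q\in A_0$ with a facility within distance $2\delta(q,F)$ of it. Since $\delta(q,F)\le\delta(q,o_i)$, every $p\in C_i$ satisfies

$$\delta(o_i,A)\le3\delta(o_i,A_0)\le3v^*(p)+12c(p).$$

Applying $f$ proves the lemma. ∎

Let $\Delta_i=\delta(o_i,A)$. Let $\rho_i$ be the integer power of two in $[\Delta_i,2\Delta_i)$, or $0$ if $\Delta_i=0$. Then

$$f\Big(\sum_i\rho_i\mathbf 1_{C_i}\Big)\le100\,\mathrm{OPT}. \tag{3}$$

### 2.2 The algorithm

For each $(a_1,\dots,a_k)\in A^k$ we explore a search tree. A node stores a set $Z$ of outliers and a status for each $i\in[k]$. Either $i$ is *asleep* and proposes $x_i=a_i$, or it is *awake* with a learner state $\sigma_i$ and proposes $x_i=x(\sigma_i)$. At the root, $Z=\emptyset$ and every index is asleep.

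At a node, let $X=\{x_1,\dots,x_k\}$ and $v=v_{X,Z}$. If $v=0$, the node is a leaf. Otherwise compute $w$ by (N1) and put

$$\mu(p)=w(p)v(p)/\langle w,v\rangle.$$

The node has three kinds of children.

- **Delete.** If $|Z|<m$, then for each $p$ with $\mu(p)\ge\varepsilon/(10m)$, create a child that adds $p$ to $Z$.
- **Wake.** For each sleeping $i$ and each integer power of two $\rho$ with
 $$\mu\{p:\rho/4<\delta(p,a_i)<\rho/\theta\}\ge\beta,$$
 create a child that starts learner $i$ with $(a_i,\rho)$.
- **Update.** For each awake $i$ that has been updated fewer than $T$ times, obtain a list of at most $S$ clients. Use the selector, or in the randomized version take $S=\lceil1/\beta\rceil$ fresh independent samples from $\mu$. For each listed $p$ and each successor of $(\sigma_i,p)$, create a child in which this successor replaces $\sigma_i$.

Return the cheapest solution $(X,Z)$ seen at any node.

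**Running time.** For fixed $i$, a client lies in $O(\log(1/\varepsilon))$ of the annuli in the Wake rule. Hence only $O(\beta^{-1}\log(1/\varepsilon))$ radii qualify, and they can be listed in polynomial time.

A node therefore has $(kBS/\varepsilon)^{O(1)}$ Wake and Update children, and at most $10m/\varepsilon$ Delete children. A path has at most $k(T+1)$ Wake and Update steps and at most $m$ Delete steps. These can be interleaved in $2^{O(kT+m)}$ ways. There are at most $(2(k+m))^k\le(2k)^ke^m$ roots. The total number of nodes is thus

$$(kBS/\varepsilon)^{O(kT)}(m/\varepsilon)^{O(m)}, \tag{4}$$

where the last factor is $1$ if $m=0$.

### 2.3 Correctness

Consider the tree in which each $a_i$ is a point of $A$ nearest to $o_i$. Call a node *good* if:

- $Z\subseteq Z^*$;
- every awake $i$ was started with radius $\rho_i$; and
- for every awake $i$, the rank of $\sigma_i$ for target $o_i$, plus the number of updates of $i$ so far, is at most $T$.

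The root is good. Consider a good node with $f(v)>(1+\varepsilon)\mathrm{OPT}$. Let $W_i$ be the set of clients satisfying (1) with $(x,o,\rho)=(x_i,o_i,\rho_i)$. If $\rho_i=0$, then $i$ is asleep, $x_i=o_i$ and $W_i=\emptyset$. Put

$$U=(Z^*\setminus Z)\cup W_1\cup\dots\cup W_k.$$

A client $p\notin U$ either lies in $Z$, so that $v(p)=0$, or lies in some $C_i$ and satisfies $v(p)\le(1+\varepsilon/5)v^*(p)+\varepsilon\rho_i/500$. By (N1) and (3),

$$\sum_{p\notin U}w(p)v(p)\le(1+2\varepsilon/5)\,\mathrm{OPT}.$$

Consequently,

$$1-\mu(U)\le\frac{(1+2\varepsilon/5)(1+\varepsilon/10)}{1+\varepsilon}\le1-\varepsilon/5.$$

So $\mu(U)\ge\varepsilon/10+k\beta$, and one of the following cases holds.

*Case 1: $\mu(Z^*\setminus Z)\ge\varepsilon/10$.* Some client of $Z^*\setminus Z$ has mass at least $\varepsilon/(10m)$. Deleting it gives a good child.

*Case 2: $\mu(W_i)\ge\beta$ for a sleeping $i$.* Let $p\in W_i$. By (2), $\theta\,\delta(p,a_i)<\Delta_i\le\rho_i$. Also $\delta(p,o_i)<\delta(p,a_i)$, so $\rho_i<2\Delta_i<4\delta(p,a_i)$. Thus $W_i$ lies in the annulus for $\rho_i$, and waking $i$ with this radius gives a good child.

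*Case 3: $\mu(W_i)\ge\beta$ for an awake $i$.* A witness exists, so the rank of $\sigma_i$ is positive and $i$ has been updated fewer than $T$ times. A selector lists a useful client. Sampling does so with probability at least $1-(1-\beta)^{1/\beta}\ge1/2$. A successor of smaller rank gives a good child.

**Proof of Theorem 3.** With a selector, every good node of cost greater than $(1+\varepsilon)\mathrm{OPT}$ has a good child. The tree is finite, so it contains a node of cost at most $(1+\varepsilon)\mathrm{OPT}$. With (4), this proves part 2.

With sampling, follow good children from the root. Case 3 occurs at most $kT$ times, so we reach such a node with probability at least $2^{-kT}$. Repeating the algorithm $2^{kT}$ times proves part 1.

For part 3, we build a selector. Enumerate all targets $o\in F$, and keep those whose witness sets have mass at least $\beta$. By averaging, some client lies in at least a $\beta$ fraction of these sets. List that client, discard the sets it hits, and repeat. This gives a selector of size $S\le\beta^{-1}(1+\ln|F|)$. For every integer $L\ge1$, the inequality $y^L\le L!\,e^y$ gives

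$$(1+\ln|F|)^L\le L^L\cdot e|F|.$$

Apply this to (4) with $L=O(kT)$. ∎

## 3. Learners for normed spaces

### 3.1 The spaces $\ell_z^d$ with $1<z<\infty$

Write $\|\cdot\|=\|\cdot\|_z$, $s=\max(2,z)$ and $\varphi(v)=\|v\|^s/s$. Note that $s-1=\kappa(z)$. The gradient of $\varphi$ is

$$\nabla\varphi(v)_j=\|v\|^{s-z}\operatorname{sign}(v_j)|v_j|^{z-1}.$$

It has dual norm $\|v\|^{s-1}$. It is a bijection of $\mathbb R^d$, and its inverse has the same form with the conjugate exponents.

We use the standard uniform convexity inequality [4, 16]: there is $c=c(z)\in(0,1]$, independent of $d$, such that

$$\varphi(v+u)\ge\varphi(v)+\langle\nabla\varphi(v),u\rangle+c\|u\|^s\qquad\text{for all }u,v. \tag{5}$$

For the current proposal $x$ and a client $p\ne x$, let

$$g_p=\nabla\varphi(p-x)/\|p-x\|^{s-1}.$$

This vector has dual norm $1$. Put $g_p=0$ if $p=x$. Finally, set

$$\gamma=\tfrac12\min\{c,1/(6s)\}\,\varepsilon^{1-1/s}.$$

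**Lemma 5.** *If $p$ is a witness against $x$, then $\langle g_p,o-x\rangle\ge2\gamma\|o-x\|$.*

*Proof.* Let $D=\|p-x\|$ and $\Delta=\|o-x\|$. By (1), $\|p-o\|\le(1-\varepsilon/6)D$, so $\|p-o\|^s\le(1-\varepsilon/6)D^s$. Apply (5) with $v=p-x$ and $u=x-o$, and divide by $D^{s-1}$:

$$\langle g_p,o-x\rangle\ge\frac{\varepsilon D}{6s}+\frac{c\Delta^s}{D^{s-1}}.$$

If $D\ge\varepsilon^{-1/s}\Delta$, the first term is at least $2\gamma\Delta$. Otherwise the second term is. ∎

The learner is mirror descent [14] with guessed restarts. A state is a triple $(b,j,x)$ consisting of a base point, a phase number and a proposal. The initial state is $(a,0,a)$. Put

$$R=2^{-j}\rho,\qquad M=\gamma R/4,\qquad \tau=cM^{s-1}.$$

Given $p$, there are three successors. One is the restart $(x,j+1,x)$. The other two are the states $(b,j,x')$ with

$$\nabla\varphi(x'-b)=\nabla\varphi(x-b)\pm\tau g_p.$$

To define the rank, use the Bregman divergence

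$$E_b(y,x)=\varphi(y-b)-\varphi(x-b)-\langle\nabla\varphi(x-b),y-x\rangle.$$

By (5), $E_b(y,x)\ge c\|y-x\|^s$. Let $J=\lfloor\log_2(1/\theta)\rfloor$ and $N=\lfloor(4/\gamma)^s/c\rfloor$. If $j\le J$ and $E_b(o,x)\le R^s$, the rank is

$$(J-j)(N+1)+\big\lfloor E_b(o,x)/(cM^s)\big\rfloor.$$

Otherwise it is infinite. The second summand lies in $\{0,\dots,N\}$. The initial rank is finite because $E_a(o,a)=\varphi(o-a)\le\rho^s$.

**Lemma 6.** *Suppose the state has finite rank, $\|o-x\|>\theta\rho$, and $|\langle g_p,o-x\rangle|\ge\gamma\|o-x\|$. Then $p$ is useful.*

*Proof.* First suppose $\|o-x\|\le R/2$. Then $R/2>\theta\rho$, so $j+1\le J$. Also $E_x(o,x)=\varphi(o-x)\le(R/2)^s$. The restart therefore has finite rank, and this rank is smaller because $j$ has increased.

Now suppose $\|o-x\|>R/2$. Choose $g=\pm g_p$ with $\langle g,o-x\rangle\ge2M$. Let $x'$ be the corresponding proposal and put $y=\|x'-x\|$. Expanding the definition of $E_b$ gives

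$$E_b(o,x)-E_b(o,x')=\tau\langle g,o-x'\rangle+E_b(x',x)\ge cM^{s-1}(2M-y)+cy^s\ge cM^s.$$

The last step uses $M^{s-1}y\le M^s+y^s$. So the rank drops. ∎

By (2) and Lemmas 5 and 6, every witness is useful. We have a learner with $B=3$ and

$$T=(J+1)(N+1)=O_z\big(\varepsilon^{-\kappa(z)}\log(1/\varepsilon)\big).$$

Theorem 3 now gives Theorem 1(b) for $z>1$.

### 3.2 A selector for Euclidean space

Let $z=2$, so $\gamma=\Theta(\sqrt\varepsilon)$. By Lemma 6, a selector need not find a true witness. A client whose direction is correlated with $o-x$ is enough. We find one by applying the greedy form of Maurey's sparsification argument to tensor powers.

Let $t=\lceil\log_4(2/\beta)\rceil$ and $S=\lceil\gamma^{-4t}\rceil$. Put $G_p=g_p^{\otimes2t}$ and $\bar G=\mathbb E_{p\sim\mu}G_p$. Since $\|G_p\|\le1$, every tensor $Y$ satisfies

$$\mathbb E_{p\sim\mu}\|Y+G_p-\bar G\|^2\le\|Y\|^2+1.$$

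Choose $p_1,\dots,p_S$ in turn, each minimizing the norm of the running sum $\sum_i(G_{p_i}-\bar G)$. Then

$$\Big\|\frac1S\sum_{i=1}^SG_{p_i}-\bar G\Big\|\le S^{-1/2}\le\gamma^{2t}. \tag{6}$$

This takes time $\mathrm{poly}(n,d,S)$. The tensors are never formed, since all norms can be computed from $\langle G_p,G_q\rangle=\langle g_p,g_q\rangle^{2t}$.

Let $o$ be a target for which the state has finite rank and the witnesses have mass at least $\beta$. By (2), $\|o-x\|>\theta\rho$. Put $u=(o-x)/\|o-x\|$. Lemma 5 gives

$$\langle\bar G,u^{\otimes2t}\rangle=\mathbb E_{p\sim\mu}\langle g_p,u\rangle^{2t}\ge\beta(2\gamma)^{2t}\ge2\gamma^{2t}.$$

By (6), some $p_i$ has $\langle g_{p_i},u\rangle^{2t}\ge\gamma^{2t}$. This client is useful by Lemma 6.

We have a selector with $\log S=O(\log(1/\varepsilon)\log(k/\varepsilon))$. Theorem 3 gives deterministic time

$$2^{O((k/\varepsilon)\log^2(1/\varepsilon)\log(k/\varepsilon))},$$

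which proves Theorem 1(a).

### 3.3 The space $\ell_1^d$

Here there is no uniform convexity, so we work with coordinate thresholds. Write $\|\cdot\|=\|\cdot\|_1$ and translate so that $a=0$.

For $v\in\mathbb R^d$, let $\chi_v:[d]\times\mathbb R\to\{0,1\}$ indicate the pairs $(j,r)$ with $0<r\le v_j$ or $v_j\le r<0$. Integrals below sum over $j$ and integrate over $r$. We have $\|u-v\|=\int|\chi_u-\chi_v|$, and therefore

$$\|p\|-\|p-v\|=\int\chi_v\,(2\chi_p-1). \tag{7}$$

A state is a sequence $p_1,\dots,p_t$ of clients, initially empty. Its only successor for a client $p$ appends $p$. Put

$$G_t=\sum_{i\le t}(2\chi_{p_i}-1),\qquad Q=\lceil1/\theta\rceil.$$

For an integer $l\ge1$, the inequality $G_t(j,r)\ge l$ says that at least $(t+l)/2$ of the clients have $\chi_{p_i}(j,r)=1$. This is a strict majority. So for fixed $j$, the set of such $r$ is empty or is an interval with endpoint $0$ lying on one side of $0$. Hence the indicator of $\{G_t\ge l\}$ equals $\chi_{y_l}$ for a vector $y_l$, which can be found by sorting coordinates. The proposal is

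$$x_t=\frac1Q\sum_{l=1}^Qy_l.$$

Let $\psi(G)=\min\{1,\max\{0,G/Q\}\}$, so that $\frac1Q\sum_l\chi_{y_l}=\psi(G_t)$. By (7) and convexity of the norm,

$$\int\psi(G_t)(2\chi_p-1)\le\|p\|-\|p-x_t\|. \tag{8}$$

For integers $G$, define $\Psi(G)=\sum_{l=1}^G\psi(l)$, with $\Psi(G)=0$ for $G\le0$. Then

$$\Psi(G)\ge\max\{0,G-Q\},\qquad \Psi(G-1)-\Psi(G)=-\psi(G),\qquad \Psi(G+1)-\Psi(G)\le\psi(G)+1/Q.$$

The last two relations and (8) give

$$\int\Psi(G_i)-\int\Psi(G_{i-1})\le\|p_i\|-\|p_i-x_{i-1}\|+\|p_i\|/Q.$$

The first relation and (7) give

$$\int\Psi(G_t)\ge\int\chi_o\,(G_t-Q)=\sum_{i\le t}\big(\|p_i\|-\|p_i-o\|\big)-Q\|o\|.$$

Combining these, with $\int\Psi(G_0)=0$ and $\|o\|\le\rho$, we get

$$\sum_{i\le t}\big(\|p_i-x_{i-1}\|-\|p_i-o\|\big)\le Q\rho+\theta\sum_{i\le t}\|p_i\|.$$

Suppose each $p_i$ is a witness against $x_{i-1}$. By (2), the left side is at least $t\theta\rho+\theta\sum_i\|p_i\|$. Hence $t\le Q/\theta\le Q^2$.

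Give such sequences rank $Q^2-t$, and all others infinite rank. This is a learner with $B=1$ and $T=O(\varepsilon^{-2})$. Theorem 3 gives time $(k/\varepsilon)^{O(k/\varepsilon^2)}$, completing Theorem 1(b).

## 4. Learners for other metrics

### 4.1 Minor-free graphs

Consider a totally ordered partition of the vertices of an edge-weighted graph. A part $Y$ is *weakly $R$-reachable* from a part $X$ if some path of length at most $R$ joins $X$ to $Y$ and meets no part earlier than $Y$.

**Theorem (Bourneuf and Pilipczuk [6]).** *Given an edge-weighted $K_h$-minor-free graph and $\tau>0$, one can compute in polynomial time an ordered partition into parts of diameter at most $\tau$ with the following property. For every $R>\tau$, the number of parts weakly $R$-reachable from any one part is at most*

$$\binom{h-2+2\lceil4hR/\tau\rceil}{h-1}\,(12+8R/\tau)\,(h-1).$$

**Lemma 7.** *For each $R>0$ we can compute sets $H_R(v)$ of vertices, each of size at most $\Lambda=(O(1/\varepsilon))^h$, such that whenever $\delta(u,v)\le R$, some $y\in H_R(u)\cap H_R(v)$ satisfies*

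$$\delta(u,y)+\delta(y,v)\le\delta(u,v)+\theta R/4.$$

*Proof.* Apply the theorem with $\tau=\theta R/8$, and choose a representative in each part. Let $H_R(v)$ consist of the representatives of the parts weakly $R$-reachable from the part of $v$. The size bound follows from $\binom Nr\le(eN/r)^r$.

The earliest part meeting a shortest $u$–$v$ path is weakly $R$-reachable from the parts of both $u$ and $v$. Its representative is within distance $\tau$ of the path. ∎

**The learner.** Let $R_j=2^j\rho$ for $j\ge0$, and let $J=\lceil\log_2(2/\theta)\rceil$. A state is a set of constraints $(j,y,r)$ with $j\le J$, initially empty. Its proposal is a facility $x$ with $\delta(x,a)\le\rho$ and $\delta(x,y)\le r$ for all its constraints. We find $x$ by scanning $F$, and discard the state if there is none.

Given $p$, let $j\ge0$ be least with $R_j\ge\rho+\delta(p,a)$. If $j>J$, there are no successors. Otherwise a successor adds one constraint $(j,y,r)$, where $y\in H_{R_j}(p)$ and $r\in[0,2R_j]$ is a multiple of $\theta R_j/4$. Thus $B=O(\Lambda/\varepsilon)$.

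**The rank.** Call a constraint $(j,y,r)$ *correct* if $y\in H_{R_j}(o)$ and $r$ is $\delta(y,o)$ rounded up to a multiple of $\theta R_j/4$. There are at most $T=\Lambda(J+1)$ correct constraints. A state containing only correct constraints is satisfied by $o$, so it is not discarded. Its rank is $T$ minus its number of constraints. All other states have infinite rank.

Let $p$ be a witness against the proposal $x$ of a state of finite rank. Since $\delta(x,o)\le2\rho$, (2) gives $\rho+\delta(p,a)<2\rho/\theta$. So $j\le J$. Moreover,

$$\delta(p,o)\le R_j<2(\rho+\delta(p,a)).$$

Take $y$ from Lemma 7 for $p$ and $o$. The correct constraint $(j,y,r)$ has $r\le R_j+\theta R_j/2\le2R_j$, so it is among the learner's options. If it were already present, we would have

$$\delta(p,x)\le\delta(p,y)+r\le\delta(p,o)+\theta R_j/2<\delta(p,o)+\theta(\rho+\delta(p,a)),$$

contradicting (2). Adding it therefore lowers the rank. Part 3 of Theorem 3 gives Theorem 1(c).

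### 4.2 Doubling metrics

The initial state proposes $a$ and has rank $1$. Its successors propose the points of a greedy $\theta\rho$-net of $\{x\in F:\delta(a,x)\le\rho\}$. This net has $\varepsilon^{-O(d)}$ points.

Give rank $0$ to the successors within distance $\theta\rho$ of $o$, and infinite rank to the others. By (2), a state of rank $0$ has no witness. So $T=1$ and $B=\varepsilon^{-O(d)}$, which gives Theorem 1(d).

### 4.3 Bounded algorithmic scatter dimension

We recall the definition from [1]. A *ball-intersection algorithm* $\mathcal C$ receives requests $(p,r)\in P\times\mathbb R_+$ and an error $\eta$. In time polynomial in the input size and $1/\eta$, it returns $x\in F$ with $\delta(x,p)\le(1+\eta)r$ for all requests. It may fail only if no facility satisfies all requests exactly.

A *$(\mathcal C,\varepsilon')$-scattering* is a sequence of triples $(x_i,p_i,r_i)$ such that:

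- $\delta(x_i,p_i)>(1+\varepsilon')r_i$ for all $i$; and
- for $i\ge2$, $x_i$ is the output of $\mathcal C$ on the first $i-1$ requests with error $\varepsilon'/2$.

The algorithmic $\varepsilon'$-scatter dimension is at most $\lambda$ if, for some $\mathcal C$, every such sequence uses each radius at most $\lambda$ times. We take $\varepsilon'=\varepsilon/10$.

**The learner.** Let $\Gamma$ consist of the numbers $\theta\rho(1+\varepsilon/20)^j$, for integers $j\ge0$, that are at most $2\rho/\theta^2$. Then $|\Gamma|=O(\varepsilon^{-1}\log(1/\varepsilon))$.

A state is a sequence of requests. The initial, empty state proposes $a$. Any other state proposes the output of $\mathcal C$ with error $\varepsilon/20$, and is discarded if $\mathcal C$ fails. Given $p$, the successors append $(p,r)$ for $r\in\Gamma$.

**The rank.** Call a state *correct* if in each request $(p,r)$, the client $p$ was a witness against the preceding proposal and $r$ is the least element of $\Gamma$ with $r\ge\delta(p,o)$. The target satisfies all these requests, so $\mathcal C$ does not fail.

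We check that such an $r$ exists for every witness against a correct state. By (2), the first witness has $\delta(p_1,o)<\delta(p_1,a)<\rho/\theta$. So $r_1$ exists and $r_1\le2\rho/\theta$. Every later proposal $x$ satisfies

$$\delta(x,o)\le\delta(x,p_1)+\delta(p_1,o)\le3r_1\le6\rho/\theta.$$

By (1), a witness against $x$ then has $\delta(p,o)<5\delta(x,o)/\varepsilon\le\rho/\theta^2$, as required.

In a correct request, either $r=\theta\rho$ or $r\le(1+\varepsilon/20)\delta(p,o)$. In both cases (1) gives $\delta(p,x)>(1+\varepsilon/10)r$. So a correct state defines a $(\mathcal C,\varepsilon/10)$-scattering, and its length is at most $T=\lambda|\Gamma|$.

Give a correct state rank $T$ minus its length, and all others infinite rank. With $B=|\Gamma|$, Theorem 3 gives part (e) and its deterministic version. This completes the proof of Theorem 1. ∎

## 5. Lower bounds

### 5.1 Normed spaces

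**Lemma 8.** *Fix $1\le z<\infty$. For each $q\ge1$ one can construct, in time $\mathrm{poly}(q)$, unit vectors $u_1,\dots,u_q$ in $\ell_z^d$ and a number $\eta=\Omega_z(q^{-1/\kappa(z)})$ in $(0,1)$ with the following property. For every $\sigma\in\{\pm1\}^q$ there is a point $x$ with $\|\sigma_ju_j-x\|_z\le1-\eta$ for all $j$.*

*Proof.* For $z\ge2$, take the standard basis and $x=\tau\sigma$, where $\tau=(2q)^{-1/(z-1)}$. Then

$$\|\sigma_ju_j-x\|_z^z\le(1-\tau)^z+q\tau^z\le1-\tau/2,$$

so $\eta=\tau/(2z)$ works.

For $z<2$, rescale the norm to $\|v\|_z=(\mathbb E|v|^z)^{1/z}$, where $\mathbb E$ averages over coordinates. Let $u_1,\dots,u_q\in\{\pm1\}^d$ be four-wise independent uniform signs on a standard explicit sample space of size $d=\mathrm{poly}(q)$. They are orthonormal in the rescaled $\ell_2$ norm.

If $1<z<2$, take $x=\frac1q\sum_j\sigma_ju_j$. Then

$$\|\sigma_ju_j-x\|_z\le\|\sigma_ju_j-x\|_2=\sqrt{1-1/q}\le1-1/(2q).$$

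If $z=1$, every $x\in[-1,1]^d$ has $\|\sigma_ju_j-x\|_1=1-\mathbb E[\sigma_ju_jx]$. By the minimax theorem,

$$\max_{x\in[-1,1]^d}\min_j\mathbb E[\sigma_ju_jx]=\min_\pi\mathbb E|Y_\pi|,\qquad Y_\pi=\sum_j\pi_j\sigma_ju_j,$$

where $\pi$ ranges over probability vectors. We have $\mathbb EY_\pi^2=\sum_j\pi_j^2\ge1/q$, and four-wise independence gives $\mathbb EY_\pi^4\le3(\mathbb EY_\pi^2)^2$. By Hölder's inequality,

$$\mathbb E|Y_\pi|\ge(\mathbb EY_\pi^2)^{3/2}/(\mathbb EY_\pi^4)^{1/2}\ge1/\sqrt{3q}.$$

So $\eta=1/\sqrt{3q}$ works. ∎

**Proof of Theorem 2(i).** Take a 3-CNF formula with $N\ge k$ variables. After adding dummy variables, split the variables into $k/2$ blocks of $q=\lceil2N/k\rceil$ each. For every variable $\xi$, add the clause $\xi\vee\neg\xi$.

For block $i$, create a client $b_i$, placing these clients at pairwise distance at least $10$. Represent the two literals of the $j$th variable of block $i$ by the clients $b_i\pm u_j$. Define the monotone norm

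$$f(v)=\max\Big\{\ \frac6\eta\max_i|v(b_i)|,\ \ \max_{\text{clauses }K}\frac1{|K|}\sum_{p\in K}|v(p)|\ \Big\}.$$

Suppose the formula is satisfiable. In each block open $b_i$ and $b_i+x$, where $x$ is given by Lemma 8 for the satisfying assignment. Every literal is within distance $1$ of a center, and every true literal is within $1-\eta$. The cost is at most $1-\eta/3$.

Conversely, suppose $X$ has cost less than $1-\eta/6$. Call a literal *true* if its distance to $X$ is less than $1-\eta/6$. Then every clause contains a true literal.

Each $b_i$ has a center within distance $\eta/6$, and that center makes no literal true. The added clauses therefore force a second center within distance $2$ of each $b_i$. This accounts for all $k$ centers. Hence all true literals of a block are at distance less than $1$ from the same center. Complementary literals are at distance $2$, so they are not both true. The formula is satisfiable.

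Take $\varepsilon=\eta/6$. Since $(1+\varepsilon)(1-\eta/3)<1-\eta/6$, a $(1+\varepsilon)$-approximation decides satisfiability. The instance has size $\mathrm{poly}(N)$, and $k/\varepsilon^{\kappa(z)}=O_z(kq)=O_z(N)$. A sufficiently small $\zeta$, depending only on $z$, would contradict ETH. ∎

### 5.2 Bounded treewidth

The next construction follows the recursive pattern of Grohe et al. [10], which was used in [6] to bound scatter dimension from below. We need a symmetric distance property, so we give a full proof.

**Lemma 9.** *Let $t,r\ge0$ be integers, $D=2r+1$ and $b=\binom{t+r}{t}$. There is an explicit unweighted graph $H(t,r)$ with at most $(2r+2)b2^b$ vertices and $2^b$ disjoint pairs $(x_\alpha,p_\alpha)$ such that:*

1. *$\delta(x_\alpha,p_{\alpha'})=D$ for $\alpha\ne\alpha'$, and $\delta(x_\alpha,p_\alpha)\ge D+2$;*
2. *it has a tree decomposition of width at most $2t+2$ in which each pair shares a bag.*

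*Proof.* If $t=0$ or $r=0$, take two disjoint paths of length $D$, from $x_1$ to $p_2$ and from $x_2$ to $p_1$. Adding the edges $x_1p_1$ and $x_2p_2$ would give a cycle, so property 2 holds.

Otherwise start with an *outer* graph $H(t,r-1)$. For each of its pairs $(x_\alpha,p_\alpha)$, add a fresh copy $H_\alpha$ of $H(t-1,r)$. Join $x_\alpha$ to all $x$-vertices of $H_\alpha$, and $p_\alpha$ to all its $p$-vertices. The new pairs are the pairs inside the copies. The number of pairs and the size bound follow by induction from Pascal's identity.

For property 2, add $x_\alpha$ and $p_\alpha$ to every bag of the decomposition of $H_\alpha$. Attach that decomposition to an outer bag containing both vertices.

For property 1, take a new $x$-vertex and a new $p$-vertex that do not form a pair. If they lie in the same copy, induction gives a path of length $D$. Otherwise the outer graph gives a path of length $1+(D-2)+1=D$.

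For the lower bounds, consider a simple path of length at most $D+1$ from a new $x$-vertex in $H_\alpha$ to a new $p$-vertex in $H_{\alpha'}$. We show that it has length at least $D$ and that its ends do not form a pair. If it stays within one copy, this holds by induction.

Otherwise it uses at least two connecting edges. It then cannot travel between an $x$-vertex and a $p$-vertex within a copy, since that would cost a further $D$. So it leaves $H_\alpha$ through $x_\alpha$, stays in the outer graph, and enters $H_{\alpha'}$ through $p_{\alpha'}$. By induction its length is at least $D$ if $\alpha\ne\alpha'$. If $\alpha=\alpha'$, its length would be at least $D+2$, which is excluded. ∎

**Proof of Theorem 2(ii).** Under ETH, Multicolored Clique with $k$ classes of $N$ vertices has no algorithm with time $g(k)N^{o(k)}$ [7]. Take an instance with $N\ge4$. Let $r$ be least with $\binom{t+r}t\ge\log_2N$. Then $\binom{t+r}t\le(t+1)\log_2N$. So $H(t,r)$ has size $N^{O_t(1)}$, and $r^t=O_t(\log N)$.

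For each class $i$, take a copy of $H(t,r)$ and identify $N$ of its pairs $(x_{i,\alpha},p_{i,\alpha})$ with the vertices $\alpha$ of that class. These $x$-vertices are the facilities, and these $p$-vertices are the clients.

Give each copy an apex, joined to all its vertices by edges of length $r+1$. Join the apices in a path with edges of length $3D$. The resulting graph has treewidth at most $2t+3$. Within a copy,

$$\delta(x_{i,\alpha},p_{i,\alpha'})=D\ \text{ for }\alpha\ne\alpha',\qquad \delta(x_{i,\alpha},p_{i,\alpha})=D+1.$$

The groups are all single clients, together with the sets $\{p_{i,\alpha},p_{j,\alpha'}\}$ for nonadjacent vertices $\alpha,\alpha'$ in distinct classes $i,j$. The cost is the largest sum of distances over a group.

A solution that leaves a copy without a center has cost greater than $2D+2$. Every other solution selects one vertex from each class. Its cost is at most $2D+1$ if these vertices form a clique, and is $2D+2$ otherwise. So a $(1+\varepsilon)$-approximation with $\varepsilon=1/(2D+2)$ decides the instance.

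Here $\varepsilon^{-t}=O_t(\log N)$. Time $g(k)2^{o(k)/\varepsilon^t}$ is therefore $g(k)N^{o(k)}$. For $t'<t$, time $2^{g(k)/\varepsilon^{t'}}$ is $2^{O_t(g(k)(\log N)^{t'/t})}$, which is at most $g'(k)N$ for a computable $g'$. Both contradict ETH. ∎
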